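\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Face Numbers of Cubical Manifolds]{On the Face Numbers and Betti Numbers of cubical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a closed cubical manifold of dimension $d-1$, and let $g^c_i(K)$ denote its cubical $g$-numbers. The $g$-numbers of a triangulated manifold are bounded below by alternating sums of its Betti numbers, and these bounds have an evident cubical counterpart.

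We show that the counterpart is false in every odd dimension $d-1\geq 3$ and over every field. From dimension $7$ on, the counterexamples are simply connected and have torsion-free homology. We also prove that the first Betti number does force additional edges: if $d\geq 4$ and the graph of $K$ is bipartite, then $g^c_2(K)\geq 2d\,\beta_1(K;\Q)$.
\end{abstract}

\keywords{cubical manifolds, cubical $g$-vector, lower bound theorem}
\subjclass[2020]{Primary 05E45, 52B05; Secondary 52C25, 57Q15}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{cubical complex} is a regular CW complex in which every closed cell is a combinatorial cube, and any two closed cells are disjoint or meet in a common face. A \emph{cubical manifold} is a finite cubical complex that is a PL manifold. We write $f_j(K)$ for the number of $j$-cubes of $K$. Adin \cite{Adin} encoded the face numbers of a $(d-1)$-dimensional complex $K$ in a cubical $h$-vector, whose successive differences are the \emph{cubical $g$-numbers} $g^c_i(K)$. For instance,
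$$g^c_1(K)=f_0-2^d,\qquad g^c_2(K)=2f_1-(d+1)f_0+2^d.$$

The effect of topology on the face numbers of a triangulated manifold has been studied by many authors. Kalai \cite{Kalai} conjectured that a closed connected triangulated $(d-1)$-manifold with $d\geq4$ satisfies $g_2\geq\binom{d+1}{2}\beta_1$. Novik and Swartz \cite{NS} proved this in the orientable case, and Murai and Novik \cite{MN2} showed that $\beta_1$ may be replaced by the minimal number of generators of the fundamental group. More generally,
\begin{equation}\label{eq:simplicial}
g_i\geq\binom{d+1}{i}\sum_{j=1}^{i-1}(-1)^{i-1-j}\beta_j\qquad(2\leq i\leq d/2)
\end{equation}
for orientable manifolds whose vertex links have the weak Lefschetz property \cite{MNevo,MN1}. That property is now known in characteristic $2$ \cite{Adiprasito,PP}.

Less is known about cubical complexes. Adin \cite{Adin} asked whether cubical polytopes satisfy $g^c_i\geq0$. This is the part of the cubical generalized lower bound conjecture of Babson, Billera and Chan \cite{BBC} that remains open after the work of Adin, Kalmanovich and Nevo \cite{AKN}. Klee \cite{Klee} proved that $g^c_1\geq0$ for closed cubical manifolds of dimension at least $2$. Folkerts \cite{Folkerts} recently proved that $g^c_2\geq0$ for closed connected cubical manifolds with $d\geq4$, and so settled a conjecture of Jockusch \cite{Jockusch}. His proof uses the bipartite rigidity of Kalai, Nevo and Novik \cite{KNN}. Neither Klee's bound nor Folkerts's involves the Betti numbers, and the next problem is to find the cubical form of (\ref{eq:simplicial}). The cube and the manifolds made from it by connected sums and handle additions (Example \ref{ex:stacked}) indicate what this form should be:

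\begin{question}\label{q:main}
Let $K$ be a closed, connected, orientable cubical $(d-1)$-manifold, let $\F$ be a field, and let $2\leq i\leq d/2$. Is it true that
\begin{equation}\label{eq:main}
g^c_i(K)\geq 2^d\sum_{j=1}^{i-1}(-1)^{i-1-j}\beta_j(K;\F)\,?
\end{equation}
\end{question}

For $i=2$ this is the cubical version of Kalai's conjecture, and for spheres it is Adin's inequality.

We answer Question \ref{q:main} in the negative. Inequality (\ref{eq:main}) fails for $i=d/2$ whenever $d\geq4$ is even, over every field and by an arbitrarily large amount. For $d\geq8$ it fails even for simply connected manifolds with torsion-free homology (Theorem \ref{thm:main}). In the positive direction, we add a term proportional to $\beta_1$ to the bound $g^c_2\geq0$ (Theorem \ref{thm:lower}). We do not decide (\ref{eq:main}) in general for $i<d/2$, and our results leave Adin's question for spheres and polytopes open.

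We outline the construction. It begins with a cubulation $E$ of the $3$-torus that has only $28$ vertices and a bipartite graph. This torus already violates (\ref{eq:main}). We multiply $E$ by a highly connected submanifold of the $n$-cube, for which the short cubical $h$-vector and the homology are both dominated by their middle terms. The product violates (\ref{eq:main}) by an amount that grows exponentially in $n$. Finally, we kill the fundamental group by three cubical surgeries, whose effect on the face numbers does not depend on $n$.

Section \ref{sec:background} collects definitions and two cut-and-paste operations. The torus $E$ is described in Section \ref{sec:torus}, and the products in Section \ref{sec:products}. Section \ref{sec:counter} contains the surgeries and the main theorem. The lower bound is proved in Section \ref{sec:lower}.

\section{Background on Cubical Manifolds}\label{sec:background}

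\subsection{Face Numbers}

Throughout, $I=[0,1]$, and $[t^j]\,q(t)$ is the coefficient of $t^j$ in a power series $q$. A \emph{facet} is a cell of top dimension, and a \emph{ridge} is a cell of codimension one.

The \emph{$h$-polynomial} of an $(m-1)$-dimensional simplicial complex $L$ is
$$h(L,t)=\sum_{\sigma\in L}t^{|\sigma|}(1-t)^{m-|\sigma|},$$
where the sum includes the empty face. The vertex links of an $m$-dimensional cubical manifold $K$ are simplicial complexes, and the \emph{short cubical $h$-polynomial} of $K$ is
$$s(K,t)=\sum_{v}h(\lk v,t)=\sum_{j=0}^m f_j(K)\,(2t)^j(1-t)^{m-j}.$$
The second expression shows that $s(K\times K',t)=s(K,t)\,s(K',t)$.

Put $d=m+1$. Adin's cubical $h$-numbers are defined by $h^c_0=2^{d-1}$ and $h^c_i+h^c_{i+1}=[t^i]\,s(K,t)$, and one sets $g^c_i=h^c_i-h^c_{i-1}$ for $i\geq1$. Solving the recursion gives
\begin{equation}\label{eq:g}
g^c_i(K)=(-1)^i2^d+[t^{i-1}]\,\frac{(1-t)\,s(K,t)}{1+t}.
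\end{equation}

\begin{definition}
Let $K$ be closed and connected. The \emph{excess} $\delta_i(K;\F)$ is the left side of (\ref{eq:main}) minus the right side. If $H_\ast(K;\Z)$ is torsion-free, then the excess is independent of $\F$, and we write $\delta_i(K)$.
\end{definition}

Let $P(K,t)=\sum_j\beta_j(K;\F)\,t^j$. Since $\beta_0=1$, equation (\ref{eq:g}) implies that
\begin{equation}\label{eq:excess}
\delta_i(K;\F)=[t^{i-1}]\,\frac{(1-t)\,s(K,t)-2^dP(K,t)}{1+t}.
\end{equation}

\subsection{Cutting and Pasting}

Both of the following operations are standard. We include the verifications because the requirement that cubes meet in faces is essential to Question \ref{q:main}.

\begin{lemma}\label{lem:tube}
Let $K$ be a closed, possibly disconnected, cubical $(d-1)$-manifold with $d\geq4$. Let $F$ and $F'$ be facets such that no cube of $K$ meets both. Remove their interiors, and join $\partial F$ to $\partial F'$ by a copy of $\partial I^{d-1}\times I$. The result is a closed cubical manifold $K'$, and
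$$g^c_i(K')=g^c_i(K)+(-1)^i2^d\qquad(2\leq i\leq d/2).$$
\end{lemma}

\begin{proof}
An old cube $Q$ meets at most one end of the tube. Its intersection with a new cube $\sigma\times I$ is therefore its intersection with one of the two copies of $\sigma$, which is empty or a common face. So $K'$ is a cubical complex.

There are no new vertices. At each of the $2^d$ vertices of $F\cup F'$, one facet of the link is replaced by the cone on its boundary. This adds $t+\dots+t^{d-2}$ to the $h$-polynomial of the link. Thus $(1-t)s$ increases by $2^d(t-t^{d-1})$, and the formula follows from (\ref{eq:g}).
\end{proof}

If $K=K_1\sqcup K_2$ with $F\subseteq K_1$ and $F'\subseteq K_2$, then $K'$ is a connected sum $K_1\#K_2$. In this case Lemma \ref{lem:tube} and (\ref{eq:g}) give
\begin{equation}\label{eq:sum}
g^c_i(K_1\#K_2)=g^c_i(K_1)+g^c_i(K_2)\qquad(2\leq i\leq d/2).
\end{equation}

\begin{example}\label{ex:stacked}
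Let $2\leq i\leq d/2$. The sphere $\partial I^d$ has $g^c_i=0$, and by (\ref{eq:sum}) so does any connected sum of copies of it. Adding $r$ orientable handles to such a sum by Lemma \ref{lem:tube} produces a manifold with $g^c_i=(-1)^i2^dr$. This manifold has $\beta_1=r$, and $\beta_j=0$ for $1<j<d-2$. It therefore satisfies (\ref{eq:main}) with equality, which accounts for the constant $2^d$.
\end{example}

\begin{lemma}\label{lem:replace}
Let $K$ be a closed cubical $m$-manifold, and let $N\subseteq K$ be a subcomplex that is a PL $m$-manifold with boundary. Let $N'$ be a cubical $m$-manifold, equipped with an isomorphism $\partial N'\cong\partial N$. Then
$$K'=\overline{K-N}\ \cup\ (\partial N\times I)\ \cup\ N'$$
is a closed cubical manifold, PL homeomorphic to $\overline{K-N}\cup_{\partial N}N'$. The differences $f_j(K')-f_j(K)$ depend only on $N$ and $N'$.
\end{lemma}

\begin{proof}
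Each of the three pieces is a cubical complex, and the first and third are disjoint. A cube $Q$ in the first or third piece meets a cube $\sigma\times I$ of the collar in a copy of $Q\cap\sigma$, which is empty or a common face. The other assertions are immediate from the construction.
\end{proof}

We say that $K'$ is obtained by \emph{replacing $N$ with $N'$}. Replacing $N$ with itself inserts a collar and preserves the PL type.

\section{A Small Cubulation of the $3$-Torus}\label{sec:torus}

\subsection{The Complex $E$}

Let $\Lambda\subseteq\Z^3$ be the kernel of the surjection
$$\Z^3\to\Z/28\Z,\qquad(x,y,z)\mapsto x+3y+9z.$$
Let $E=\R^3/\Lambda$, with the cell structure inherited from the tiling by unit cubes. We identify the vertices of $E$ with the elements of $\Z/28\Z$. (Cyclic quotients of lattice tilings are a familiar source of small triangulated tori; see K\"uhnel and Lassmann \cite{KL}.)

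\begin{proposition}\label{prop:E}
The complex $E$ is a cubical $3$-manifold with a bipartite graph, and $s(E,t)=28(1+t)^3$. Moreover, $g^c_2(E)=44$ and $\delta_2(E)=-4$.
\end{proposition}

\begin{proof}
We claim that $\Lambda\cap[-2,2]^3=\{0\}$. A vector $(x,y,z)$ in this intersection has $|x+3y+9z|\leq26$, and hence $x+3y+9z=0$. Then $3$ divides $x$, so $x=0$. In the same way $y=0$, and so $z=0$.

It follows that every unit cube embeds in $E$. Suppose that a unit cube $Q$ meets both $Q'$ and $Q'+\lambda$, where $Q'$ is a unit cube and $\lambda\in\Lambda$. Then $\lambda\in[-2,2]^3$, so $\lambda=0$. Thus two cubes of $E$ are disjoint or meet in a common face.

Adjacent vertices of $E$ differ by $\pm1$, $\pm3$ or $\pm9$. Since $28$ is even, parity is a proper $2$-colouring of the graph. Each vertex link is the boundary of an octahedron, whose $h$-polynomial is $(1+t)^3$. Finally, $f_0=28$ and $f_1=84$, so $g^c_2(E)=168-140+16=44$, whereas $2^4\beta_1(E)=48$.
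\end{proof}

\begin{example}
The product of three $3$-cycles is a cubical torus with $g^c_2=43$, so it also violates (\ref{eq:main}). It is of no use for the surgeries below. The boundary of a square has even length, so an edge loop of odd length is never null-homotopic in a cubical complex. This is our reason for requiring a bipartite graph.
\end{example}

\subsection{Three Solid Tori in $E$}

\begin{lemma}\label{lem:tori}
There are a cubical annulus $A$, a boundary component $\gamma$ of $A$ having four edges, and cubical embeddings $\iota_0,\iota_1,\iota_2:A\times I\to E$, such that the loops $\iota_j(\gamma\times\{0\})$ represent a basis of $\pi_1(E)=\Lambda$.
\end{lemma}

\begin{proof}
Take the strip $[0,4]\times[0,1]$, divided into four unit squares. Glue the edge $[3,4]\times\{0\}$ to the edge $[0,1]\times\{1\}$ by the translation $(-3,1)$, and call the result $A$. The function $x+3y$ labels the vertices of $A$ bijectively by $0,\dots,7$, and the squares have the vertex sets $\{j,j+1,j+3,j+4\}$ for $0\leq j\leq3$. The complex $A$ is an annulus, with boundary cycles $\gamma=(0,1,2,3)$ and $(4,5,6,7)$.

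Since $(3,-1,0)\in\Lambda$, the inclusion of $[0,4]\times[0,1]\times[0,1]$ in $\R^3$ induces a cubical map $\iota_0:A\times I\to E$. It sends the sixteen vertices to the distinct residues $0,\dots,7$ and $9,\dots,16$. Distinct cells of $A\times I$ have distinct vertex sets, so $\iota_0$ is an embedding. The loop $\iota_0(\gamma\times\{0\})$ represents $(3,-1,0)$.

The map $\psi(x,y,z)=(-z,x,y)$ preserves the tiling, and multiplies $x+3y+9z$ by $3$ modulo $28$. It therefore induces an automorphism of $E$. Put $\iota_j=\psi^j\circ\iota_0$. The three loops represent
$$(3,-1,0),\qquad(0,3,-1),\qquad(1,0,3).$$
These vectors have determinant $28$, which is the index of $\Lambda$ in $\Z^3$. Hence they form a basis of $\Lambda$.
\end{proof}

\section{Products with Neighborly Manifolds}\label{sec:products}

\subsection{The Manifolds $Z_n$}

Fix $p\geq1$, and let $n\geq2p+2$. All asymptotic statements refer to $n\to\infty$ with $p$ fixed.

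Let $L_n$ be the boundary complex of the cyclic $2p$-polytope on the vertex set $[n]=\{1,\dots,n\}$, and write $h(L_n,t)=\sum_jh_jt^j$. We need the following facts, which can be found in \cite{Ziegler}. Any $p$ vertices of $L_n$ span a face, $h_j=h_{2p-j}$, and $h_j=\binom{n-2p+j-1}{j}$ for $0\leq j\leq p$. In particular,
\begin{equation}\label{eq:h}
h_p=\frac{n^p}{p!}+O(n^{p-1}),\qquad h_j=O(n^{p-1})\quad(j\neq p).
\end{equation}

Define a subcomplex of the $n$-cube by
$$Z_n=\bigcup_{\sigma\in L_n}I^{\sigma}\times\{0,1\}^{[n]-\sigma}.$$
This is the well-known mirroring construction; see \cite{BBC,KS}. The complex $Z_n$ has $2^n$ vertices, each with link $L_n$. So it is a closed cubical $2p$-manifold, and $s(Z_n,t)=2^nh(L_n,t)$. Its graph is bipartite.

\begin{lemma}\label{lem:Z}
The manifold $Z_n$ is orientable and $(p-1)$-connected, and its homology is torsion-free. We have $P(Z_n,t)=1+b\,t^p+t^{2p}$, where
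$$2^{2p}\,b=2^n\left(\frac{n^p}{p!}+O(n^{p-1})\right).$$
\end{lemma}

\begin{proof}
The $p$-skeleton of $Z_n$ is that of the $n$-cube, so $Z_n$ is $(p-1)$-connected. Orient a neighborhood of each vertex $v$ by a fixed orientation of $L_n$, multiplied by $(-1)^{v_1+\dots+v_n}$. Adjacent vertices are exchanged by a coordinate reflection, which reverses the orientation of every facet containing both. So these local orientations agree.

By Poincar\'e duality and the universal coefficient theorem, the homology of $Z_n$ is free and is concentrated in the degrees $0$, $p$ and $2p$. Finally,
$$2+(-1)^pb=\chi(Z_n)=\sum_{\sigma\in L_n}(-1)^{|\sigma|}2^{n-|\sigma|}=2^{n-2p}\,h(L_n,-1),$$
and the estimate for $b$ follows from (\ref{eq:h}).
\end{proof}

\subsection{A Computation of $\delta_k(E\times Z_n)$}

Put $k=p+2$ and $K_n=E\times Z_n$. This is a closed, connected, orientable cubical manifold of dimension $2k-1$, so that $d=2k$. It has a bipartite graph and torsion-free homology.

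\begin{proposition}\label{prop:product}
We have
$$g^c_k(K_n)=(28+o(1))\,\frac{2^nn^p}{p!},\qquad\delta_k(K_n)=(-4+o(1))\,\frac{2^nn^p}{p!}.$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:E}, $s(K_n,t)=28\cdot2^n(1+t)^3h(L_n,t)$. Since $(1-t)(1+t)^2=1+t-t^2-t^3$, we get
$$[t^{k-1}]\,\frac{(1-t)\,s(K_n,t)}{1+t}=28\cdot2^n\,(h_{p+1}+h_p-h_{p-1}-h_{p-2}),$$
where $h_{-1}=0$. The first estimate now follows from (\ref{eq:g}) and (\ref{eq:h}).

The K\"unneth formula gives $P(K_n,t)=(1+t)^3(1+b\,t^p+t^{2p})$. By Lemma \ref{lem:Z},
$$[t^{k-1}]\,\frac{2^dP(K_n,t)}{1+t}=2^{2p+4}\,\big(2b+O(1)\big)=(32+o(1))\,\frac{2^nn^p}{p!}.$$
The second estimate follows by subtracting, as in (\ref{eq:excess}).
\end{proof}

\section{Counterexamples to the Manifold Inequality}\label{sec:counter}

\subsection{Cubical Surgery}

We keep the notation of Section \ref{sec:products}, and write $m=2p+3$ for the dimension of $K_n$.

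\begin{proposition}\label{prop:surgery}
Suppose that $p\geq2$. There is a closed cubical $m$-manifold $M_n$ such that:
\begin{enumerate}
\item $M_n$ is simply connected, and its homology is torsion-free;
\item $\beta_j(M_n)=\beta_j(K_n)$ for $2\leq j\leq m-3$;
\item the differences $f_j(M_n)-f_j(K_n)$ do not depend on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $n\geq2p+2$, there are three pairwise disjoint facets $Q_0,Q_1,Q_2$ of $Z_n$; we may take three parallel ones. With $\iota_j$ as in Lemma \ref{lem:tori}, put
$$N_j=\iota_j(A\times I)\times Q_j\subseteq K_n\qquad(j=0,1,2).$$
These are pairwise disjoint subcomplexes. Each is an $m$-manifold isomorphic to $A\times I^{m-2}$.

First replace each $N_j$ with itself, using Lemma \ref{lem:replace}. The resulting manifold $K_n'$ is PL homeomorphic to $K_n$. The boundary of $N_j$ contains $\gamma\times I^{m-2}$, and $\gamma$ has four edges. So the inserted collar $\partial N_j\times I$ contains a subcomplex
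$$T_j=\gamma\times I^{m-2}\times I\cong\partial I^2\times I^{m-1}.$$
The $T_j$ are pairwise disjoint and have codimension zero. As $Z_n$ is simply connected, Lemma \ref{lem:tori} shows that their core circles represent a basis of $\pi_1(K_n')\cong\Z^3$.

Next replace each $T_j$ with $I^2\times\partial I^{m-1}$, which has the same boundary $\partial I^2\times\partial I^{m-1}$. Let $M_n$ be the result. By Lemma \ref{lem:replace}, $M_n$ is a closed cubical manifold satisfying (3). Topologically, it is obtained from $K_n$ by surgery on three circles that form a basis of the fundamental group.

Let $W$ be the trace of these surgeries. On the one hand, $W$ is homotopy equivalent to $K_n$ with three $2$-cells attached along the circles. So $W$ is simply connected. The boundary map $H_2(W,K_n)\to H_1(K_n)$ is an isomorphism, and so $H_j(W)\cong H_j(K_n)$ for $j\geq2$. On the other hand, $W$ is homotopy equivalent to $M_n$ with three $(m-1)$-cells attached. Since $m\geq7$, it follows that $M_n$ is simply connected, and that $H_j(M_n)\cong H_j(W)$ for $j\leq m-3$.

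This proves (2), and shows that $H_j(M_n;\Z)$ is free for $j\leq m-3$. By Poincar\'e duality, the torsion subgroups of $H_j(M_n;\Z)$ and $H_{m-1-j}(M_n;\Z)$ are isomorphic. So the remaining homology groups are free as well.
\end{proof}

\subsection{In Which Dimensions Does the Inequality Fail?}

\begin{theorem}\label{thm:main}
Let $k\geq2$, and let $C$ be any number. There is a closed, connected, orientable cubical manifold $M$ of dimension $2k-1$, with a bipartite graph and torsion-free homology, such that
$$g^c_k(M)<2^{2k}\sum_{j=1}^{k-1}(-1)^{k-1-j}\beta_j(M;\F)-C$$
for every field $\F$. If $k\geq4$, then $M$ may be taken to be simply connected.
\end{theorem}

\begin{proof}
If $k=2$, let $M$ be a connected sum of $r$ copies of $E$, formed as in Lemma \ref{lem:tube}. At each step the $2$-colourings of the two summands combine to give a proper $2$-colouring, after the colours in one summand are exchanged if necessary. By Proposition \ref{prop:E} and (\ref{eq:sum}), $g^c_2(M)=44r$. Since $\beta_1(M)=3r$, we have $\delta_2(M)=-4r$, and it suffices to take $r$ large.

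If $k=3$, take $M=K_n$ with $p=1$ and $n$ large, and apply Proposition \ref{prop:product}.

If $k\geq4$, take $M=M_n$ with $p=k-2$. By (\ref{eq:g}), $g^c_k$ is an affine function of the face numbers. So Proposition \ref{prop:surgery}(3) shows that $g^c_k(M_n)-g^c_k(K_n)$ is independent of $n$. As $k-1\leq m-3$, the only Betti number in (\ref{eq:main}) that differs between $K_n$ and $M_n$ is $\beta_1$, which drops from $3$ to $0$. Hence $\delta_k(M_n)-\delta_k(K_n)$ is independent of $n$, and $\delta_k(M_n)\to-\infty$ by Proposition \ref{prop:product}. The manifold $M_n$ is orientable and has a bipartite graph because it is simply connected.
\end{proof}

For the examples with $k\geq3$, the ratio of the left side of (\ref{eq:main}) to the right side tends to $7/8$.

\section{How Many Edges Does the First Betti Number Force?}\label{sec:lower}

We now prove a weaker form of (\ref{eq:main}) for $i=2$, valid for every $d\geq4$. The method is Folkerts's \cite{Folkerts}. What we add is to apply it in the universal cover, where each cohomology class of $K$ contributes $d$ further unknowns.

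\subsection{Preliminaries on Bipartite Motions}

Let $K$ be a closed connected cubical $(d-1)$-manifold with $d\geq4$, and suppose that its graph is bipartite. Let $V_\bullet$ and $V_\circ$ be the sets of black and white vertices. Choose vectors $q_w\in\R^d$ for $w\in V_\circ$, with coordinates algebraically independent over $\Q$.

The following statement is established in the proofs of Lemma 3.1 and Theorem 5.2 of \cite{Folkerts}. It comes from the generic $(d-1)$-rigidity of the vertex links.

\begin{lemma}[Folkerts]\label{lem:Folkerts}
Let $w$ be a white vertex of a facet $F$ of $K$. Suppose that vectors $U_b\in\R^d$, indexed by the neighbors $b$ of $w$, satisfy the following conditions:
\begin{enumerate}
\item $q_w\cdot U_b=0$ for every $b$;
\item $q_{w'}\cdot(U_a-U_b)=0$ whenever $w,a,w',b$ are the consecutive vertices of a square of $K$;
\item $U_b=0$ for every $b$ in $F$.
\end{enumerate}
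Then $U_b=0$ for every neighbor $b$ of $w$. \qed
\end{lemma}

Pull the colouring and the vectors $q_w$ back to the universal cover $\widetilde K$. A \emph{motion} of $\widetilde K$ consists of a vector $U_b\in\R^d$ at each black vertex and a number $S_w\in\R$ at each white vertex, such that
\begin{equation}\label{eq:motion}
q_w\cdot U_b+S_w=0\qquad\text{for every edge }wb.
\end{equation}
We do not require a motion to be invariant under deck transformations.

\begin{lemma}\label{lem:motions}
The space of motions of $\widetilde K$ has dimension at most $2^{d-1}$.
\end{lemma}

\begin{proof}
We follow \cite[Proposition 3.2]{Folkerts}. Suppose that a motion vanishes on a facet $F$, and let $F'$ share a ridge with $F$. Each black vertex $b$ of $F'$ outside the ridge has a white neighbor $w$ in the ridge. We have $S_w=0$, so (\ref{eq:motion}) implies conditions (1) and (2) of Lemma \ref{lem:Folkerts} at $w$, and condition (3) holds by assumption. The covering map identifies these conditions with the ones at the image of $w$ in $K$. Therefore $U_b=0$. By (\ref{eq:motion}), the motion also vanishes at the white vertices of $F'$.

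Any two facets of $\widetilde K$ are joined by a chain of facets in which consecutive members share a ridge. So a motion is determined by its restriction to $F$. The facet $F$ has $2^{d-2}$ vertices of each colour. Once the numbers $S_w$ are chosen on $F$, each vector $U_b$ on $F$ satisfies $d-1$ independent equations. The restrictions therefore lie in a space of dimension $2^{d-2}+2^{d-2}$.
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:lower}
Let $K$ be a closed connected cubical $(d-1)$-manifold with $d\geq4$, and put $\beta_1=\beta_1(K;\Q)$.
\begin{enumerate}
\item If the graph of $K$ is bipartite, then $g^c_2(K)\geq2d\,\beta_1$.
\item If it is not bipartite, then $g^c_2(K)\geq2^{d-1}+d\,\beta_1$.
\item In either case, if $\beta_1\geq1$ then $g^c_2(K)\geq2^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose a space $H$ of cellular $1$-cocycles on $K$, with values in $\R^d$, that maps isomorphically onto $H^1(K;\R^d)$. Then $\dim H=d\beta_1$. Let $X$ be the space of triples $(u,s,z)\in(\R^d)^{V_\bullet}\times\R^{V_\circ}\times H$ satisfying
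\begin{equation}\label{eq:extended}
q_w\cdot\big(u_b+z(w,b)\big)+s_w=0\qquad\text{for every edge }wb\text{ of }K.
\end{equation}
There is one equation for each edge, so
$$\dim X\geq d\,|V_\bullet|+|V_\circ|+d\beta_1-f_1.$$

Fix a base vertex of $\widetilde K$. Given $(u,s,z)\in X$, let $\phi$ be the unique $\R^d$-valued function on the vertices of $\widetilde K$ that vanishes at the base vertex and has the lift of $z$ as its coboundary. Lift $u$ and $s$ to $\widetilde K$, and put
$$U_b=u_b+\phi(b),\qquad S_w=s_w-q_w\cdot\phi(w).$$
Since $\phi(b)-\phi(w)=z(w,b)$, equation (\ref{eq:extended}) says that $(U,S)$ is a motion.

The linear map $(u,s,z)\mapsto(U,S)$ is injective. Indeed, suppose that $U=0$ and $S=0$. Then $\phi=-u$ on the black vertices, so there $\phi$ is invariant under deck transformations. Hence all periods of $z$ vanish, and $z=0$ by the choice of $H$. It follows that $\phi=0$, and then that $u=0$ and $s=0$.

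Lemma \ref{lem:motions} now gives
$$d\,|V_\bullet|+|V_\circ|+d\beta_1-f_1\leq2^{d-1}.$$
Exchange the colours and add the two inequalities. We obtain
$$(d+1)f_0+2d\beta_1-2f_1\leq2^d,$$
which is (1).

For the other two parts, note that a connected $r$-sheeted cover $K'$ of $K$ is a cubical manifold with
\begin{equation}\label{eq:cover}
g^c_2(K')-2^d=r\,\big(g^c_2(K)-2^d\big).
\end{equation}

(2) The length of an edge loop modulo $2$ defines a surjection $\pi_1(K)\to\Z/2\Z$. The corresponding double cover $K'$ has a bipartite graph, and $\beta_1(K';\Q)\geq\beta_1$ by transfer. Apply (1) to $K'$, and use (\ref{eq:cover}).

(3) If $\beta_1\geq1$, then $K$ has a connected $r$-sheeted cover $K'$ for every $r$. By (1) and (2), $g^c_2(K')\geq0$. So (\ref{eq:cover}) gives $g^c_2(K)-2^d\geq-2^d/r$ for every $r$.
\end{proof}

Thus (\ref{eq:main}) holds for $i=2$ and $\F=\Q$ whenever $\beta_1\leq1$, while the torus $E$ shows that it can fail for $\beta_1=3$. Combining Theorem \ref{thm:lower}(1) with Proposition \ref{prop:E}, we get:

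\begin{corollary}
Let $c$ be the largest constant such that $g^c_2(K)\geq c\,\beta_1(K;\Q)$ for all closed connected cubical $3$-manifolds $K$ with a bipartite graph. Then $8\leq c\leq44/3$. \qed
\end{corollary}

We do not know the exact value of $c$. Nor do we know whether $g^c_2\geq2^d\beta_1$ holds for all closed connected cubical manifolds when $d\geq5$.

\end{document}
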